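# A sign criterion for shadowing heteroclinic chains: degenerate wells, degenerate connections and non-leading directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under several genericity hypotheses, Fusco gave a necessary and sufficient sign condition for a cycle of minimizing heteroclinic orbits of $u''=\nabla W(u)$ to be followed by periodic orbits. We prove such a criterion for a much larger class of potentials and for arbitrary infinite chains. The wells may have multiple eigenvalues or be degenerate of any order $p>2$. At an isotropic well of order $p$, the sign changes when the angle between the two connections crosses $2\pi/(p+2)$. We also treat arbitrarily degenerate families of minimizers, and a class of orthogonal asymptotic directions.

## 1. Introduction

Let $W\in C^2(\mathbb R^m)$ be nonnegative with finitely many zeros, called *wells*. We study
$$u''=\nabla W(u),\tag{1}$$
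with energy $E=\frac12|u'|^2-W(u)$ and action $J(u)=\int(\frac12|u'|^2+W(u))\,dt$. A *Jacobi field* along $u$ is a solution of $h''=D^2W(u)h$.

### 1.1 Known results

Fusco [F, Theorem 1.1] takes $W\in C^4$ and a cycle of wells $a_1,\dots,a_N$, and assumes:

- **H1.** An action minimizer $\bar u_j$ connects $a_j$ to $a_{j+1}$.
- **H2.** $D^2W(a_j)$ has distinct positive eigenvalues.
- **H3.** The kernel of $-d^2/dt^2+D^2W(\bar u_j)$ is spanned by $\bar u_j'$.
- **H4.** The asymptotic directions $z_j^+,z_j^-$ of $\bar u_{j-1}-a_j$ and $\bar u_j-a_j$ at $a_j$ are parallel.

He proves that the cycle is followed by $T$-periodic orbits for all large $T$ if and only if $z_j^+\cdot z_j^-$ is independent of $j$. He conjectures that infinite chains are followed by aperiodic orbits. He also conjectures that the common sign decides stability for the Allen–Cahn flow.

The strongest related results that I know concern hyperbolic equilibria of Hamiltonian systems.

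- For transverse connections tangent to a simple leading eigendirection, the sign rule and symbolic dynamics are due to Turaev and Shilnikov [TS, T2].
- Bolotin and Rabinowitz [BR] treated this spectral setting and also obtained global variational existence results.
- For transverse connections when all eigenvalues are equal, see Bolotin–MacKay [BM] and Bolotin–Negrini [BN].
- Non-leading connections are studied in [T1] (multi-pulse loops) and in [BLT, B] (symmetric systems in $\mathbb R^4$).

Brake orbits between two wells exist under much weaker assumptions; see [FGN] and the references in [F]. Formal interaction laws for multi-component and long-range kinks appear in [HB, M]. I know of no shadowing criterion for vector potentials with degenerate wells.

### 1.2 Definitions

**Wells.** Each well $a$ that we visit is of one of two types.

- **(Q)** $W$ is $C^4$ near $a$ and $D^2W(a)=\Lambda^2$, with $\Lambda$ positive definite. Multiple eigenvalues are allowed.
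- **(D)** $D^2W(a+u)=D^2V(u)+o(|u|^{p-2})$, where $V\in C^2(\mathbb R^m)$ is positively homogeneous of degree $p>2$ and $D^2V(u)>0$ for $u\ne0$. We put $\alpha=2/(p-2)$.

A well of type (D) is *isotropic* if $V=k_0|u|^p$ and the remainder is $O(|u|^{p-2+\epsilon})$ for some $\epsilon>0$.

**Tails.** A *tail* at $a$ is a nonconstant solution tending to $a$ as $t\to+\infty$. Translate $a$ to $0$, and let $\gamma^+,\gamma^-$ be two tails. We define a coefficient $c$ and a scale $\rho(L)$.

*Type (Q).* Suppose that $\gamma^\pm=O(e^{-\nu t})$. For each eigenvalue $\mu<2\nu$ of $\Lambda$, with eigenprojection $P_\mu$, the limit $X^\pm_\mu=\lim e^{\mu t}P_\mu\gamma^\pm(t)$ exists (§3.1). The pair is *regular* if, for some such $\nu$, one of the products $X_\mu^+\cdot X_\mu^-$ is nonzero. With $\kappa$ the least such $\mu$, put
$$c=2\kappa^2X^+_\kappa\cdot X^-_\kappa,\qquad \rho(L)=e^{-\kappa L}.$$
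A regular pair is *robust* if $\kappa$ is the least eigenvalue of $\Lambda$.

*Type (D).* Suppose that $Z^\pm=\lim t^\alpha\gamma^\pm(t)$ exist. This is automatic at isotropic wells. There is a unique solution of $U''=\nabla V(U)$ on $(0,1)$ with
$$U(s)-Z^+s^{-\alpha}\to0\quad(s\to0),\qquad U(s)-Z^-(1-s)^{-\alpha}\to0\quad(s\to1);\tag{2}$$
see §3.2. Put
$$c=V(U)-\tfrac12|U'|^2,\qquad\rho(L)=L^{-2\alpha-2}.$$
The pair is *regular* if $c\ne0$. A regular pair is *robust* if the well is isotropic, or if $D^2V(Z^\pm)>\alpha(\alpha+1)I$ for both signs. The latter condition says that $Z^\pm/|Z^\pm|$ are nondegenerate local minima of $V$ on the unit sphere.

In both cases, the *sign* of a regular pair is the sign of $c$. It is unchanged by time shifts of the tails.

**Links.** A *link* from $a$ to $b\ne a$ is a nonempty set $K$ of finite-action paths $\mathbb R\to\mathbb R^m$ from $a$ to $b$ such that:

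- $K$ is the set of all translates of a set that is compact in the uniform norm;
- for some $d_0>0$, $K$ is exactly the set of minimizers of $J$ among the paths from $a$ to $b$ within uniform distance $d_0$ of $K$.

The translates of an isolated minimizer form a link. Under the usual strict triangle inequality, so does the set of *all* minimizers (§4). A link is *nondegenerate* if it consists of the translates of one $\bar u$, and every bounded Jacobi field along $\bar u$ is a multiple of $\bar u'$.

**Corners.** Let $K$ end at the well where $\tilde K$ starts. Each $\bar u\in K$ and $\tilde u\in\tilde K$ give a pair of tails $(\bar u(t),\tilde u(-t))$. The corner $(K,\tilde K)$ is *admissible with sign* $\varsigma$ if all these pairs are regular with sign $\varsigma$, and one of the following holds:

- **(R)** all these pairs are robust;
- **(N)** both links are nondegenerate.

**Shadowing.** Fix a finite set of links. An *itinerary* is a sequence $(K_j)_{j\in\mathbb Z}$ from this set, with $K_j$ going from $a_j$ to $a_{j+1}$, whose corners $(K_{j-1},K_j)$ are admissible. Write $\varsigma_j$ and $\rho_j$ for their signs and scales.

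A solution $u$ *$d$-shadows* the itinerary if there are times $s_j<s_{j+1}$ and $\bar u_j\in K_j$ with
$$|u(s_j)-a_j|\le d,\qquad |u-\bar u_j|\le d\ \text{ on }[s_j,s_{j+1}].$$
For an $N$-periodic itinerary and a $T$-periodic solution we require $s_{j+N}=s_j+T$. A *transition time* $t_j\in[s_j,s_{j+1}]$ is a time when $u$ is equidistant from $a_j$ and $a_{j+1}$.

### 1.3 Results

**Theorem 1.** There are $d_*,C>0$, and for each $d>0$ a number $E_d>0$, such that the following hold for every itinerary.

**(a)** If a solution of energy $E$ $d_*$-shadows the itinerary, then all $\varsigma_j$ equal one sign $\varsigma$. Moreover $\varsigma E<0$, and
$$C^{-1}|E|\le\rho_j(t_j-t_{j-1})\le C|E|\quad\text{for all }j.$$

**(b)** If all $\varsigma_j=\varsigma$, then for every $E$ with $0<-\varsigma E<E_d$ a solution of energy $E$ $d$-shadows the itinerary.

**(c)** If in addition the itinerary is $N$-periodic, then for every sufficiently large $T$ a $T$-periodic solution $d$-shadows it.

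**(d)** If $\varsigma=-1$, the solution in (c) can be chosen to be a local minimizer of $J$ among $T$-periodic maps. If $\varsigma=+1$, every $T$-periodic $d_*$-shadowing solution has Morse index at least $N-1$.

**Theorem 2.** At a well of type (Q), or at an isotropic well, every tail has a direction $\lim(\gamma-a)/|\gamma-a|$. Let $z^\pm$ be the directions of two tails, and let $\theta\in[0,\pi]$ be the angle between them.

**(i)** At a well of type (Q), if $z^+\cdot z^-\ne0$, then the pair is regular and has the sign of $z^+\cdot z^-$. It is robust if in addition $z^\pm$ lie in the lowest eigenspace of $\Lambda$.

**(ii)** At an isotropic well of order $p$,
$$\operatorname{sign}c=\operatorname{sign}\Big(\frac{2\pi}{p+2}-\theta\Big).$$

**Corollary 3.** Assume H1 and H3, that the wells are of type (Q), and that $z_j^+\cdot z_j^-\ne0$ for all $j$. Then periodic solutions shadow the cycle arbitrarily closely if and only if these products have the same sign. In that case they exist for all large periods $T$.

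Let $\Lambda_jz_j^\pm=\mu_jz_j^\pm$ and $\Sigma=\sum_{j=1}^N1/\mu_j$. Then $t_j-t_{j-1}=T/(\mu_j\Sigma)+O(1)$, and for suitable translates $\bar u_i$ of the connections,
$$\Big\|u-a_1-\sum_{i\le0}(\bar u_i-a_{i+1})-\sum_{i\ge1}(\bar u_i-a_i)\Big\|_{C^1(\mathbb R)}=O(e^{-T/\Sigma}).\tag{3}$$

Corollary 3 contains Fusco's theorem. His error bound for the $W^{1,2}$ norm and the action is $O(e^{-k_0T}e^{-T/(2\Sigma)})$ for some $k_0>0$, while (3) gives $O(Te^{-T/\Sigma})$ for both.

Relative to the results in §1.1, the main new points are these.

1. **Degenerate wells.** The equilibria need not be hyperbolic, and wells of different orders may occur in one chain. The scalar product $z^+\cdot z^-$ no longer gives the sign. At an isotropic quartic well, the threshold is $60^\circ$.
2. **Degenerate connections.** Under (R), both directions of the criterion hold, for every large prescribed period, with no transversality or discreteness assumption. The lowest eigenvalue may have any multiplicity. For a simple lowest eigenvalue, the fixed-energy existence statement overlaps with [BR].
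3. **Non-leading and orthogonal directions.** Under (N), the first common mode $\kappa<2\nu$ decides the sign, in any dimension and without symmetry. This includes pairs with $z^+\perp z^-$, for which the leading term in [F] vanishes.

Part (b) gives the aperiodic orbits conjectured in [F]. Part (d) gives the conjectured instability and a variational form of the conjectured stability. Example 2 shows that without regularity no corner-by-corner criterion exists. Wells whose Hessian is singular but nonzero are not covered.

We join boundary value problems near the wells through a reduced action. This scheme goes back to Shilnikov and to [BR, BN]. Here convexity takes the place of hyperbolicity.

## 2. Passages near a well

Put the well at $0$. Choose $r$, common to all the wells used, so small that the balls $B_{5r}$ around them are disjoint and the following hold on $B_{5r}$.

- In type (Q), $W$ is $C^4$ and $D^2W\ge\lambda^2I$. Here $\lambda=\frac34\mu_{\min}$ and $\mu_{\min}$ is the least eigenvalue of $\Lambda$.
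- In type (D), $D^2W(u)\ge c_0|u|^{p-2}I$ with $c_0>0$.

Let $B$ be the open ball $B_{2r}$. We repeatedly use Kato's inequality, in the sense of distributions:
$$w''=A(t)w+R,\quad A\ge q(t)I\quad\Longrightarrow\quad|w|''\ge q|w|-|R|.\tag{4}$$
In particular, *the distance between two solutions in $B$ is convex in $t$, and so is the norm of a Jacobi field along such a solution.*

**Lemma 4.** For $x,y\in B$ and $L>0$ there is a unique solution $u:[0,L]\to B$ with $u(0)=x$ and $u(L)=y$, called the *passage*. It minimizes $J$ among paths in $B$ with these ends, and is $C^1$ in $(x,y,L)$. Its action $S$ and energy $E$ satisfy
$$\nabla_xS=-u'(0),\qquad\nabla_yS=u'(L),\qquad\partial_LS=-E.$$

There is also a unique solution $\gamma_x:[0,\infty)\to B$ with $\gamma_x(0)=x$. It has zero energy, and $|\gamma_x-\gamma_y|\le|x-y|$. Its action $\Gamma(x)$ is $C^1$, with $\nabla\Gamma(x)=-\gamma_x'(0)$. Finally,
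$$|u(t)|\le\ell(t)+\ell(L-t),\qquad|\gamma_x(t)|\le\ell(t),\tag{5}$$
where $\ell(t)=2re^{-\lambda t}$ in type (Q) and $\ell(t)=Ct^{-\alpha}$ in type (D).

*Proof.* Minimize $J$ over paths in $\bar B_{4r}$ with the given ends. Radial retraction onto the ball of radius $\max(|x|,|y|)$ does not increase $J$. So some minimizer lies in $B$ and solves (1).

Convexity gives uniqueness and excludes nonzero Jacobi fields vanishing at both ends. The implicit function theorem gives $C^1$ dependence, and the first variation gives the derivatives of $S$.

By (4), $|u|''\ge\lambda^2|u|$ in type (Q), and $|u|''\ge c_1|u|^{p-1}$ with $c_1>0$ in type (D). The function $\ell(t)+\ell(L-t)$ is a supersolution, which gives the first bound in (5). If $y=0$, comparison gives $|u|\le\ell$.

Letting $L\to\infty$ with $y=0$ produces $\gamma_x$. It tends to $0$, so it has zero energy. A bounded convex function on a half-line is nonincreasing, which gives uniqueness and $|\gamma_x-\gamma_y|\le|x-y|$.

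For $y=0$ we have $|u-\gamma_x|\le\ell(L)$, so $u'(0)\to\gamma_x'(0)$ uniformly in $x$. Dominated convergence in
$$S(x,0,L)=-\tfrac12x\cdot u'(0)+\int_0^L\big(W(u)-\tfrac12u\cdot\nabla W(u)\big)dt$$
gives $S(x,0,L)\to\Gamma(x)$. The claims about $\Gamma$ follow. ∎

Define the *force* of a passage by
$$\mathcal F=|u'(0)-\gamma_x'(0)|+|u'(L)+\gamma_y'(0)|.$$
It bounds the $(x,y)$-gradient of $S-\Gamma(x)-\Gamma(y)$. By convexity,
$$|u'(0)-\gamma_x'(0)|\le\frac{|u(t)-\gamma_x(t)|}{t},\quad\text{and the right side is nondecreasing in }t.\tag{6}$$
The symmetric statement holds at the other end.

Write $[\phi,\psi]=\phi\cdot\psi'-\phi'\cdot\psi$. The Jacobi field $h=\partial_Lu$ satisfies
$$h(0)=0,\qquad h(L)=-u'(L),\qquad\partial_LE=[u',h].\tag{7}$$

## 3. The energy of a long passage

After a time shift, every tail is some $\gamma_x$ with $x\neq0$.

**Proposition 5.** Let $(\gamma_{\bar x},\gamma_{\bar y})$ be a regular pair, and put $\delta=|(x,y)-(\bar x,\bar y)|$. As $(x,y,L)\to(\bar x,\bar y,\infty)$, both $E$ and $(\rho/\rho')\partial_LE$ are of the form
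$$-c\rho+o(\rho)+O(\delta^2),$$
and $\mathcal F=o(\rho^{1/2}+\delta)$. If the pair is robust, these estimates hold with $\delta$ replaced by $0$.

We prove this together with Theorem 2.

### 3.1 Type (Q)

**Expansion of tails.** If $\gamma=O(e^{-\nu t})$, then $\gamma''-\Lambda^2\gamma=O(e^{-2\nu t})$. Variation of constants in each eigenspace gives, for every $\sigma<2\nu$,
$$\gamma(t)=\sum_{\mu<2\nu}X_\mu e^{-\mu t}+O(e^{-\sigma t}),\qquad\Lambda X_\mu=\mu X_\mu.\tag{8}$$
The expansion may be differentiated twice.

Take $\nu=\lambda$ and use (5). This shows that $e^{\mu_{\min}t}\gamma_x(t)$ is bounded and converges uniformly in $x$. Hence $X_{\mu_{\min}}$ is continuous in $x$.

If all $X_\mu$ in (8) vanish, we may replace $\nu$ by $\frac32\nu$. This cannot continue indefinitely, because $|\gamma'|=\sqrt{2W(\gamma)}\le C|\gamma|$ gives an exponential lower bound on $|\gamma|$. So every tail is asymptotic to some $X_\mu e^{-\mu t}$ with $X_\mu\ne0$. Non-orthogonal directions belong to the same eigenvalue $\mu$, and then we can take $\kappa=\nu=\mu$. This proves Theorem 2(i).

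**Comparison with the sum of the tails.** Fix $\sigma\in(\kappa,2\nu)$ and put
$$f(t)=\gamma_{\bar x}(t),\quad g(t)=\gamma_{\bar y}(L-t),\quad F=e^{-\nu t},\quad G=e^{-\nu(L-t)},\quad\omega=\delta+e^{-\nu L}.$$
Note that $FG\le\omega$. We treat two cases in parallel:
$$\text{(I)}\ \ v=u-f,\ \ \psi=g;\qquad\qquad\text{(II)}\ \ v=h,\ \ \psi=-g'.$$
We claim that in both cases $w=v-\psi$ satisfies
$$|w|+|w'|\le C\omega,\qquad w''-D^2W(f)w=(D^2W(f)-\Lambda^2)\psi+O(\omega G+\omega^2).\tag{9}$$

Since $W$ is $C^4$,
$$D^2W(f+q)-D^2W(q)=D^2W(f)-\Lambda^2+O(|f||q|).\tag{10}$$

In case (I), $w''=Aw+R$, where $A=\int_0^1D^2W(f+g+sw)\,ds$ and, by (10),
$$R=\nabla W(f+g)-\nabla W(f)-\nabla W(g)=(D^2W(f)-\Lambda^2)\psi+O(\omega G).$$
Thus $R=O(\omega)$. The boundary values of $w$ are $O(\omega)$, and $A\ge\lambda^2I$. So (4) gives $w=O(\omega)$, and the equation then gives $w'=O(\omega)$. Since $A=D^2W(f)+O(G+\omega)$, (9) follows.

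In case (II), $w''=Aw+R$ with $A=D^2W(u)$ and $R=(D^2W(u)-D^2W(g))\psi$. By case (I) and (10), $A$ and $R$ have the same expansions as before. The boundary values $g'(0)$ and $g'(L)-u'(L)$ are $O(\omega)$. So (9) follows again.

**The force.** By (9) and Lemma 4, $|u-\gamma_x|\le C(G+\delta)$. Then (6) gives
$$\mathcal F\le Ct^{-1}\big(e^{-\nu(L-t)}+\delta\big),\qquad0<t\le L.\tag{11}$$
Take $t=\sqrt L$. Since $\nu>\kappa/2$, we get $\mathcal F=o(\rho^{1/2}+\delta)$.

**The energy.** Put $\phi=f'$. Both $v(0)$ and $v'(0)$ are $O(\omega)$, and $f$ has zero energy. Evaluating at $t=0$ therefore shows that $E$ in case (I), and $\partial_LE$ in case (II), equal $[\phi,v](0)+O(\omega^2)$.

Since $\phi''=D^2W(f)\phi$, (9) gives
$$[\phi,w]'=(\phi''-\Lambda^2\phi)\cdot\psi+O(\omega e^{-\nu L}+\omega^2F),\qquad[\phi,w](L)=O(\omega e^{-\nu L}).$$
Integrating, we obtain
$$[\phi,v](0)=\mathcal B(\psi)+O(\delta^2+L^2e^{-2\nu L}),$$
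where
$$\mathcal B(\psi)=[\phi,\psi](0)-\int_0^L(\phi''-\Lambda^2\phi)\cdot\psi\,dt.$$

Expand $\psi$ by (8). The remainder contributes $O(e^{-\sigma L})$ to $\mathcal B$, because $\phi''-\Lambda^2\phi=O(F^2)$. Each mode $\psi_\mu=X_\mu^-e^{-\mu(L-t)}$ solves $\psi_\mu''=\Lambda^2\psi_\mu$, so
$$\mathcal B(\psi_\mu)=[\phi,\psi_\mu](L)=-2\mu^2X_\mu^+\cdot X_\mu^-e^{-\mu L}+O(e^{-\sigma L}).$$
In case (II) the modes carry an extra factor $-\mu$. Hence, for $i=0,1$,
$$\partial_L^iE=-2\sum_{\mu<2\nu}(-\mu)^i\mu^2X^+_\mu\cdot X^-_\mu e^{-\mu L}+O(e^{-\sigma L}+\delta^2).$$
This gives the required estimates.

For a robust pair, run the same argument with $(x,y)$ in place of $(\bar x,\bar y)$ and $\nu=\mu_{\min}$. Then $\delta=0$, the constants are uniform, and $X_{\mu_{\min}}$ is continuous. ∎

### 3.2 Type (D)

From (5) and $|\gamma_x'|\le C|\gamma_x|^{p/2}$ we get $|\gamma_x(t)|\asymp(1+t)^{-\alpha}$, locally uniformly in $x\ne0$. In particular $Z^\pm\ne0$.

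**Rescaling.** Put $U_L(s)=L^\alpha u(Ls)$ and $H_L(s)=L^{\alpha+1}h(Ls)$. Then $U_L$ solves (1) for the potential $W_L=L^{2\alpha+2}W(L^{-\alpha}\cdot)$, and $H_L$ is a Jacobi field along it. Also $W_L\to V$ in $C^2_{\rm loc}$. By (5), $U_L$ is bounded in $C^2_{\rm loc}(0,1)$.

Let $\chi$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. By (7), $H_L+\chi U_L'$ vanishes at $0$ and $1$. It solves the Jacobi equation with the bounded source $\chi''U_L'+2\chi'U_L''$. So (4) gives
$$|H_L+\chi U_L'|\le Cs(1-s).\tag{12}$$
Together with (6) and (7), these bounds give
$$E=O(\rho),\qquad L\,\partial_LE=O(\rho),\qquad\mathcal F=O(\rho^{1/2}).\tag{13}$$

**The limit.** Consider a sequence of triples $(x,y,L)$ with $L\to\infty$ along which
$$L^\alpha\gamma_x(Ls)\to Z^+s^{-\alpha},\qquad L^\alpha\gamma_y(Ls)\to Z^-s^{-\alpha}\qquad\text{for all }s>0.\tag{14}$$
This holds, for instance, when $(x,y)=(\bar x,\bar y)$. The functions $Z^\pm s^{-\alpha}$ solve $U''=\nabla V(U)$, being locally bounded limits of rescaled solutions.

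Let $U$ be a subsequential limit of $U_L$. By (6), $R(s)=U(s)-Z^+s^{-\alpha}$ is $O(s)$, and similarly at $s=1$. So $U$ satisfies (2). Convexity of the distance shows that (2) has only one solution. Therefore $U_L\to U$ and $E/\rho\to-c$.

Near $s=0$, the matrices $D^2V$ on the segment from $Z^+s^{-\alpha}$ to $U(s)$ are comparable to $s^{-2}I$. Hence
$$|R''|\le Cs^{-2}|R|,\qquad|R|''\ge c_1s^{-2}|R|.$$
The first inequality and interpolation on $[s,2s]$ give $R'=O(1)$.

The ratio $|R(s)|/s$ is monotone. Its limit at $0$ must vanish: otherwise the second inequality would give $|R|''$ infinite mass near $0$, although $|R|'$ is bounded. By (6),
$$\limsup L^{\alpha+1}|u'(0)-\gamma_x'(0)|\le|R(s)|/s\quad\text{for every }s.$$
The other end is symmetric, so $\mathcal F=o(\rho^{1/2})$.

By (12), any limit $H$ of $H_L$ is a Jacobi field along $U$ with $H\to0$ at $s=0$ and $H+U'\to0$ at $s=1$. By convexity, these conditions determine $H$. The scaling field $-\alpha U-sU'$ satisfies them. Indeed it equals $-\alpha R-sR'=O(s)$ near $0$, and the computation at $1$ is symmetric. Using $U\cdot\nabla V(U)=pV(U)$ and $\alpha p=2\alpha+2$, we obtain
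$$L^{2\alpha+3}\partial_LE\to[U',-\alpha U-sU']=-(\alpha+1)|U'|^2+\alpha pV(U)=(2\alpha+2)c.$$

Thus, under (14), all the estimates of Proposition 5 hold without the $\delta$ terms.

For a general sequence there are two cases. If $\delta^2\le L\rho$, then $L^\alpha\delta\to0$, and (14) follows from $|\gamma_x-\gamma_{\bar x}|,|\gamma_y-\gamma_{\bar y}|\le\delta$. If $\delta^2\ge L\rho$, then (13) already implies the estimates.

**Robust pairs.** It suffices to show that $t^\alpha\gamma_x(t)$ converges uniformly for $x$ near $\bar x$, and likewise near $\bar y$. The limit is then continuous, so (14) holds whenever $(x,y)\to(\bar x,\bar y)$.

Suppose first that the well is isotropic. The angular momentum $\Omega=\gamma_x\wedge\gamma_x'$ tends to $0$ and satisfies $\Omega'=O(|\gamma_x|^{p+\epsilon})$. So $\Omega=O(t^{-2\alpha-1-\alpha\epsilon})$. The derivative of $\gamma_x/|\gamma_x|$ has norm $|\Omega|/|\gamma_x|^2=O(t^{-1-\alpha\epsilon})$, which is integrable. Zero energy gives
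$$(|\gamma_x|')^2=2W(\gamma_x)-|\Omega|^2/|\gamma_x|^2=(2k_0+o(1))|\gamma_x|^p,$$
so $(|\gamma_x|^{-1/\alpha})'\to\sqrt{2k_0}/\alpha$. All these estimates are locally uniform in $x\ne0$, as required.

Suppose instead that $D^2V(Z^+)>\beta(\beta+1)I$ for some $\beta>\alpha$. Let $D=|\gamma_x-\gamma_{\bar x}|$. Integrate $D^2W\ge0$ along the segment from $\gamma_{\bar x}$ to $\gamma_x$, keeping only the part close to $\gamma_{\bar x}$. This gives $\epsilon_1,t_0>0$, independent of $x$, with
$$D''\ge\beta(\beta+1)t^{-2}\min(D,\epsilon_1t^{-\alpha})\qquad(t\ge t_0).$$
Put $D_0=\epsilon_1t_0^{\beta-\alpha}t^{-\beta}$. Then $(D-D_0)_+$ is convex and bounded on $[t_0,\infty)$. It vanishes at $t_0$ when $x$ is near $\bar x$. So $D\le D_0=o(t^{-\alpha})$, which completes the proof of Proposition 5. ∎

### 3.3 Proof of Theorem 2(ii)

Directions exist by §3.2. The solution $U$ of (2) is a central force motion with energy $-c$. Let $l$ be the size of its angular momentum.

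If $l=0$, then $U$ moves on a line through $0$. For $\theta=0$ it has a turning point, so $c>0$. For $\theta=\pi$ it crosses $0$, so $c<0$.

If $l>0$, the motion is planar and $|U|$ has a single minimum $r_0>0$. Put $k=2k_0r_0^{p+2}/l^2$. Then $2c=(k-1)l^2/r_0^2$, and the total angle swept by $U$ is
$$\Theta(k)=2\int_1^\infty\frac{dq}{q^2\sqrt{1-q^{-2}+k(q^p-1)}}.$$
This function is strictly decreasing, and $\Theta(0)=\pi$. Hence $\theta=\Theta(k)$. Finally,
$$\Theta(1)=2\int_1^\infty\frac{dq}{q\sqrt{q^{p+2}-1}}=\frac{2\pi}{p+2}.\qquad∎$$

## 4. Links

Let $K$ be a link from $a$ to $b$. Its elements are zero-energy solutions, so they never meet a well.

Let $K^0$ consist of those $\bar u\in K$ that first reach the sphere $|u-a|=r$ at $t=0$. For $t\le0$, the function $|\bar u-a|$ is convex and tends to $0$ at $-\infty$. So the crossing is transversal and the first hitting time is continuous on $K$. Hence $K^0$ is compact and the transversality is uniform.

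Choose $\tau>0$, common to all our links, such that $|\bar u(t)-b|\le r$ for $t\ge\tau$ and $\bar u\in K^0$. For $v\in H^1(0,\tau)$ put
$$\operatorname{dist}(v)=\min_{\bar u\in K^0}\|v-\bar u\|_{L^\infty(0,\tau)}.$$
For $d_1<\min(d_0,r/2)$ define
$$\mathcal N=\{v:|v(0)-a|=r,\ \operatorname{dist}(v)\le d_1\},\qquad\Phi(v)=\Gamma(v(0))+J(v)+\Gamma(v(\tau)).$$
Here and below, $\Gamma$ and $\gamma$ refer to the well near their argument.

Extend $v$ to a path $\hat v$ on $\mathbb R$ by attaching the tails $\gamma_{v(0)}(-t)$ and $\gamma_{v(\tau)}(t-\tau)$. Then $\Phi(v)=J(\hat v)$. By Lemma 4, this extension preserves uniform distances. So the minimizers of $\Phi$ on $\mathcal N$ are exactly the restrictions of elements of $K^0$. Weak compactness and lower semicontinuity give
$$v_n\in\mathcal N,\quad\Phi(v_n)\to\min\Phi\quad\Longrightarrow\quad\operatorname{dist}(v_n)\to0.\tag{15}$$

If $v$ solves (1), let $\mathcal D(v)$ be the sum of the sizes of the jumps of $\hat v'$ at $0$ and $\tau$.

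**Lemma 6.** Let $\bar u$ be a connection, normalized as above, whose bounded Jacobi fields are multiples of $\bar u'$. There is $C_1$ such that
$$\|v-\bar u\|_{L^\infty(0,\tau)}\le C_1\mathcal D(v)$$
for every solution $v$ on $[0,\tau]$ that is close enough to $\bar u$ and has $|v(0)-a|=r$.

*Proof.* Otherwise there are $v_n\to\bar u$ with $\mathcal D(v_n)=o(\|v_n-\bar u\|)$. The functions $(\hat v_n-\bar u)/\|v_n-\bar u\|$ are bounded by $1$ on $\mathbb R$ and have norm $1$ on $[0,\tau]$. Away from $0$ and $\tau$ they solve linear equations with coefficients tending to $D^2W(\bar u)$. The jumps of their derivatives tend to $0$.

A subsequence therefore converges to a nonzero bounded Jacobi field whose value at $0$ is tangent to the sphere. This field is a multiple of $\bar u'$, which contradicts transversality. ∎

**Two sources of links.** At wells of type (Q), bounded Jacobi fields decay exponentially by (4). So under H1 and H3, Lemma 6 applies. It shows that the minimizer is isolated up to translation, and its translates form a nondegenerate link.

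Next let $\sigma(a,b)$ denote the infimum of $J$ over paths from $a$ to $b$. Assume that $\liminf_{|u|\to\infty}W>0$, and that $\sigma(a,b)<\sigma(a,a')+\sigma(a',b)$ for every other well $a'$. It is classical that minimizers then exist (see the references in [F]), and they are uniformly bounded.

A normalized sequence of minimizers has a local limit $u$, which is a nonconstant solution from $a$ to some well $a'$. It satisfies $J(u)+\sigma(a',b)\le\sigma(a,b)$. This forces $a'=b$ and $J(u)=\sigma(a,b)$. No action is lost, so the convergence is uniform. Thus the set of all minimizers is a link.

## 5. Proofs of Theorem 1 and Corollary 3

For a corner $(K,\tilde K)$, let
$$\mathcal Z=\{(\bar u(\tau),\tilde u(0)):\bar u\in K^0,\ \tilde u\in\tilde K^0\}.$$
This set is compact. Call the corner *rigid* if (R) fails. Then (N) holds, $\mathcal Z$ is a point, and $\delta$ denotes the distance from it. At the other corners put $\delta=0$.

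Proposition 5 and compactness give constants $M\ge1$ and $C_0$ with the following property. For every $\eta>0$, if $(x,y)$ is close enough to $\mathcal Z$ and $L$ is large enough, then
$$-\varsigma E,\ \ -\varsigma\frac{\rho}{\rho'}\partial_LE\ \in\ \Big[\frac\rho M-C_0\delta^2,\ M\rho+C_0\delta^2\Big],\qquad\mathcal F\le\eta(\rho^{1/2}+\delta).\tag{16}$$
Only finitely many corners occur. All estimates below are therefore uniform in $j$ and in the itinerary.

### 5.1 Necessity: part (a)

Let $u$ $d$-shadow the itinerary. The symbol $o(\cdot)$ refers to $d\to0$.

Choose $t_j$ with $\bar u_j(t_j+\cdot)\in K_j^0$. Since $K_j^0$ is compact and its elements avoid the wells, $t_j-s_j$ and $s_{j+1}-t_j$ tend to $+\infty$. By transversality we can move $t_j$ by $o(1)$ so that $|u(t_j)-a_j|=r$. These times differ from the transition times by $O(1)$, which does not affect the statement.

The pieces $v_j=u(t_j+\cdot)|_{[0,\tau]}$ satisfy $\operatorname{dist}(v_j)=o(1)$. On $[t_{j-1}+\tau,t_j]$, $u$ is a passage near $a_j$, of length $L_j\to\infty$.

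Let $\varepsilon=\sup_j\rho_j(L_j)$. Let $\Delta$ be the supremum of $\operatorname{dist}(v_j)$ over the indices with $K_j$ nondegenerate, or $0$ if there are none. We have $\mathcal D(v_j)\le\mathcal F_j+\mathcal F_{j+1}$ and $\delta_j\le2\Delta$. So Lemma 6 and (16) give $\Delta=o(\sqrt\varepsilon+\Delta)$, that is, $\Delta=o(\sqrt\varepsilon)$.

All the passages have the same energy $E$. Hence (16) yields
$$\rho_j(L_j)/M-o(\varepsilon)\le-\varsigma_jE\le M\rho_j(L_j)+o(\varepsilon)\qquad\text{for all }j.$$
Taking the supremum on the left gives $|E|\ge\varepsilon/(2M)$. The left inequality then forces $\varsigma_jE<0$ for every $j$. The right one gives $\rho_j(L_j)\asymp\varepsilon\asymp|E|$. This proves (a).

By (16), it also follows that
$$\varsigma\,\partial_LE_j>0\quad\text{for every passage of }u.\tag{17}$$

### 5.2 Existence: parts (b) and (c)

We choose constants in the following order.

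1. Fix $\beta\in(0,\frac12]$ with $4C_0\beta^2\le1/(18M^3)$.
2. Fix a small $\eta$, to be specified in Step 4.
3. Fix $d_1$ so that (16) holds within $2d_1$ of each $\mathcal Z$, for large $L$.
4. Let $\varepsilon>0$ be small.

**Step 1: passages of prescribed energy.** Let $\Omega_j$ be the open neighbourhood of $\mathcal Z_j$ of radius $2\beta\sqrt\varepsilon$ at a rigid corner, and of radius $2d_1$ otherwise. Put
$$I_j=\{L:\varepsilon/(6M^2)\le\rho_j(L)\le6M^2\varepsilon\}.$$
On $\Omega_j\times I_j$ we have $C_0\delta^2\le\rho_j/(3M)$. So (16) gives
$$\frac{\rho_j}{2M}<-\varsigma E_j<2M\rho_j,\qquad\varsigma\,\partial_LE_j>0,\qquad\mathcal F_j\le4M\eta\sqrt\varepsilon.\tag{18}$$
Let $\zeta_j=(x_j,y_j)\in\Omega_j$ and $-\varsigma E\in[\varepsilon/(3M),3M\varepsilon]$. By (18), the equation $E_j(\zeta_j,L)=E$ has a unique solution $L_j(\zeta_j,E)$ in $I_j$. This solution is interior and $C^1$, and $\varsigma\,\partial_EL_j>0$.

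**Step 2: the interaction.** For (b), take $\varepsilon=|E|$. We first use only the pieces $v_j$ with $|j|\le n$ as unknowns, and freeze $v_{\pm(n+1)}$ in $K^0_{\pm(n+1)}$. Summing over $-n\le j\le n+1$, put
$$P(\zeta)=\sum_j\big(S_j(\zeta_j,L_j)+EL_j-\Gamma(x_j)-\Gamma(y_j)\big),\qquad L_j=L_j(\zeta_j,E).$$

For (c), take indices modulo $N$, and define $\varepsilon$ by $\sum_j\rho_j^{-1}(\varepsilon)=T-N\tau$. Then $\varepsilon\to0$ as $T\to\infty$. By (18), $\sum_jL_j(\zeta_j,E)$ exceeds $T-N\tau$ when $|E|=\varepsilon/(3M)$, and is smaller when $|E|=3M\varepsilon$. So there is a unique $C^1$ function $E(\zeta)$ with $\sum_jL_j=T-N\tau$. With these lengths put
$$P(\zeta)=\sum_j\big(S_j(\zeta_j,L_j)-\Gamma(x_j)-\Gamma(y_j)\big).$$

In both cases $\partial_LS_j=-E$, so the terms containing derivatives of the lengths cancel. Therefore
$$\nabla_{\zeta_j}P=\nabla_{x,y}\big(S_j-\Gamma(x)-\Gamma(y)\big),\qquad|\nabla_{\zeta_j}P|\le4M\eta\sqrt\varepsilon.\tag{19}$$

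At a rigid corner, choose a smooth $1$-Lipschitz map $\pi_j:\mathbb R^{2m}\to\Omega_j$ that is the identity within $\beta\sqrt\varepsilon$ of $\mathcal Z_j$. At the other corners let $\pi_j$ be the identity. The function $\tilde P(\zeta)=P((\pi_j\zeta_j)_j)$ obeys the same gradient bound.

**Step 3: minimization.** On $\prod_j\mathcal N_j$, minimize
$$\Psi(v)=\sum_j\Phi_j(v_j)+\tilde P(\zeta),\qquad\zeta_j=(v_{j-1}(\tau),v_j(0)).$$
A minimizer exists by the direct method.

Replacing a single $v_j$ by the nearest element of $K_j^0$ changes $\tilde P$ by $O(\sqrt\varepsilon)$. Hence $\Phi_j(v_j)\le\min\Phi_j+O(\sqrt\varepsilon)$. By (15), $\operatorname{dist}(v_j)\to0$ as $\varepsilon\to0$, uniformly in $j$ and $n$.

The constraint $\operatorname{dist}\le d_1$ is therefore inactive. So $v_j$ solves (1), and it is $C^1$-close to $K_j^0$. Let $e_j$ be the outer unit normal to the sphere at $y_j=v_j(0)$. The natural boundary conditions are
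$$v_j'(\tau)=-\nabla\Gamma(x_{j+1})-\nabla_{x_{j+1}}\tilde P,\qquad v_j'(0)=q_j+\lambda_je_j,\tag{20}$$
where $q_j=\nabla\Gamma(y_j)+\nabla_{y_j}\tilde P$ and $\lambda_j$ is a Lagrange multiplier. Consequently
$$|v_j'(0)|^2-|q_j|^2=\lambda_j\,e_j\cdot(v_j'(0)+q_j).\tag{21}$$
By transversality, $e_j\cdot(v_j'(0)+q_j)$ is bounded below by a positive constant depending only on the links and $r$.

**Step 4: the cutoff is inactive.** Tails have zero energy. By (19) and (20), the energy of $v_j$, computed at $\tau$, is $O(\eta\sqrt\varepsilon)$. The same bound holds for $\frac12|q_j|^2-W(y_j)$. So (21) gives $\lambda_j=O(\eta\sqrt\varepsilon)$. Hence
$$\mathcal D(v_j)\le C_2\eta\sqrt\varepsilon,$$
with $C_2$ independent of $\eta$ and $d_1$.

We choose $\eta<\beta/(2C_1C_2)$. Lemma 6 then gives $\operatorname{dist}(v_j)<\frac12\beta\sqrt\varepsilon$ for every nondegenerate link. Thus $\tilde P=P$ near the minimizer.

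**Step 5: the pieces fit.** Insert the passages with data $(\zeta_j,L_j)$ between the pieces $v_j$. By (19) and (20), $v_j'(\tau)$ is the initial velocity of passage $j+1$, and $q_j$ is the final velocity of passage $j$. Both passages have energy $E$. So the left side of (21) vanishes, and $\lambda_j=0$. The concatenation is $C^1$ and solves (1) with energy $E$.

By (5) and (6), each half of a passage is uniformly close to the corresponding tail. By Lemma 4, that tail is close to the tail of an element of the link. Taking $s_j$ to be the midpoints of the passages gives $d$-shadowing for small $\varepsilon$. In case (c) the period is $T$, so (c) is proved.

In case (b), place $v_0$ at time $0$ and let $n\to\infty$. The sets $I_j$ and $K_j^0$ are compact, so a diagonal subsequence converges to the required solution. ∎

### 5.3 Stability: part (d)

Let $\varsigma=-1$, and let $u$ be the periodic solution just constructed. By (18), $\partial_L^2S_j=-\partial_LE_j>0$ on $I_j$. So the lengths chosen in Step 2 minimize $\sum S_j$ over $\prod I_j$ subject to $\sum L_j=T-N\tau$.

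A $T$-periodic $H^1$ map $\tilde u$ uniformly close to $u$ crosses the spheres at nearby times. This cuts it into pieces $\tilde v_j\in\mathcal N_j$ and paths in the balls $B_{2r}(a_j)$. The lengths of these paths lie in $I_j$, and the cutoff is inactive at their ends. By Lemma 4,
$$J(\tilde u)\ge\Psi(\tilde v)\ge\Psi(v)=J(u).$$

Now let $\varsigma=+1$, and decompose a periodic shadowing solution as in §5.1. For $\xi\in\mathbb R^N$, define $\varphi=\xi_ju'$ on $[t_j,t_j+\tau]$, and
$$\varphi=\xi_{j-1}u'-(\xi_j-\xi_{j-1})h\quad\text{on passage }j.$$
By (7), $\varphi$ is a continuous, periodic, piecewise Jacobi field. The jumps of $\varphi'$ at the two ends of passage $j$ are
$$-(\xi_j-\xi_{j-1})h'(0)\qquad\text{and}\qquad(\xi_j-\xi_{j-1})(h+u')'(L_j).$$
Also by (7), $u'\cdot h'$ at $0$ and $u'\cdot(h+u')'$ at $L_j$ both equal $\partial_LE_j$. Integration by parts gives
$$\int_0^T\big(|\varphi'|^2+D^2W(u)\varphi\cdot\varphi\big)dt=-\sum_j(\xi_j-\xi_{j-1})^2\,\partial_LE_j.$$
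By (17), this form is negative definite on $\{\sum\xi_j=0\}$, which has dimension $N-1$. ∎

### 5.4 Proof of Corollary 3

By §3.1 and §4, the corners are admissible, with $\kappa_j=\nu_j=\mu_j$. Theorem 1 gives the criterion and
$$t_j-t_{j-1}=\mu_j^{-1}\log(1/|E|)+O(1).$$
Summing over $j$ gives $|E|\asymp e^{-T/\Sigma}$ and the stated spacing.

Use the notation of §5.1. Lemma 6 and (11) give $\Delta\le Ct^{-1}(e^{Ct}|E|+\Delta)$. Fixing $t$ large yields $\Delta=O(|E|)$.

By (9), on each passage $u$ is within $O(|E|)$ in $C^1$ of the superposition of the two adjacent tails. On $[t_j,t_j+\tau]$ it is within $O(|E|)$ of $\bar u_j$. Every other term in (3) is a tail evaluated beyond its own passage, so it is $O(|E|)$. These terms decrease geometrically from one period to the next, and (3) follows. ∎

## 6. Two examples

**Example 1: every sequence of wells occurs.** On $\mathbb C$ let $W(u)=|u^n-1|^{2k}$, with integers $n\ge3$ and $k\ge1$. Hypothesis H2 fails for every $k$. For $k\ge2$ the wells are isotropic of order $p=2k$.

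Following the method of [ABC], let $G'=(1-u^n)^k$ with $G(0)=0$. The critical values of $G$ are the vertices of a regular $n$-gon. The branch of $G^{-1}$ fixing $0$ extends continuously to this polygon and sends the vertices to the wells.

For every path, $J(u)\ge\sqrt2\,\mathrm{length}(G\circ u)$, with equality for zero-energy parametrizations. So the lift of each side or diagonal by this branch is a minimizer. It is isolated, since every minimizer is one of the finitely many lifts of the same segment.

Two such segments meet at a vertex at an angle less than $\pi$. Their lifts therefore meet at an angle less than $\pi/(k+1)=2\pi/(p+2)$. By Theorem 2, every corner satisfies (R) with sign $+1$.

Hence, at every small negative energy, *every* bi-infinite sequence of wells with $a_j\ne a_{j+1}$ is followed by a solution. Every periodic sequence is followed by periodic solutions of all large periods.

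**Example 2: regularity cannot be dropped.** Let
$$W=u_1^2(1-u_1^2)^2+2u_2^2(1-u_2)^2.$$
The wells form the grid $\{-1,0,1\}\times\{0,1\}$, and its unit edges satisfy H1–H3. At a right-angled corner, all the products $X_\mu^+\cdot X_\mu^-$ vanish.

Each of the two square cycles
$$(0,0)\to(0,1)\to(\pm1,1)\to(\pm1,0)\to(0,0)$$
is shadowed arbitrarily closely. Indeed, take scalar periodic solutions $u_1,u_2$ with the same long period and interlaced transitions.

Now consider the cycle that runs through one square and then the other. Each of its corners occurs in one of the two squares. Nevertheless, it is not shadowed. The component $u_1$ would have to cross $0$, so its scalar energy would be positive and it would be monotone.

If signs could be assigned to these corners, invariantly under the reflection $u_1\mapsto-u_1$, so that the criterion held, all eight corners would receive the same sign. The combined cycle would then be shadowed. So no such extension of the criterion exists.
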